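\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{constr}[defn]{Construction}
\newtheorem{exmp}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Laz}{\mathbb L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sF}{\mathcal F}
\newcommand{\sA}{\mathcal A}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KO}{\mathrm{KO}}
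\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}

\title{Landweber Exactness for Symplectic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Landweber exact functor theorem for symplectic cobordism without inverting $2$. For a module $M$ over $\MSp_{4*}$ of finite height at $2$, we give a necessary and sufficient condition for $\MSp_*(-)\otimes M$ to be a homology theory, both in topology and in motivic homotopy theory over $\Qbar$. At odd primes the condition is the regularity of an explicit sequence. At $2$ regularity is not enough, and we identify the one further condition that is needed. As an application, every Landweber exact formal group law of finite height at $2$ gives a symplectically oriented motivic theory satisfying a Conner--Floyd isomorphism. Over bases containing $\Qbar$, this supplies a theorem asked for by Morris.
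\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $\Laz=\MU_*$ be the Lazard ring. For a prime $p$, let $v_{p,n}\in\Laz$ be the coefficient of $x^{p^n}$ in the $p$-series of the universal formal group law. Many complex oriented homology theories are constructed by means of the following result.

\begin{introthm}[Landweber \cite{Lan}]\label{thm:Landweber}
Let $Q$ be a graded $\Laz$-module on which the sequence $p,v_{p,1},v_{p,2},\ldots$ is regular for every prime $p$. Then $\MU_*(-)\otimes_\Laz Q$ is a homology theory.
\end{introthm}

Naumann, Spitzweck and {\O}stv{\ae}r \cite{NSO} proved the motivic version, and Li \cite{Li} recently proved a version for abelian compact Lie groups. Motivic theories obtained in this way are $\mathrm{GL}$-oriented, so the Hopf map vanishes in them. Hermitian $K$-theory, for example, is not of this kind. It is instead oriented for symplectic bundles, and the universal theory with this property is the algebraic symplectic cobordism of Panin and Walter \cite{PW1}. Morris \cite{Mor} has asked for a symplectic Landweber exact functor theorem that would construct $\Sp$-oriented motivic spectra.

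One instance is well known. Conner and Floyd \cite{CF} recovered $\KO$ from $\MSp$ by a tensor product, and Panin and Walter \cite{PW2} proved the motivic analogue. Hopkins and Hovey \cite{HH} did the same for $\KO$ and spin cobordism. The algebra attached to a symplectic orientation has been studied through the two-valued formal groups of Buchstaber and Novikov \cite{BN} and through formal ternary laws \cite{CDFH,Hua}, and the $\eta$-periodic coefficients of $\MSp$ were computed by Bachmann and Hopkins \cite{BH}. We know of no earlier exactness criterion that covers the prime $2$. There are two difficulties.

1) Landweber's proof uses the structure of $\Laz$, whereas the ring $\MSp_*$ is unknown at $2$.

2) The evident translation of Theorem \ref{thm:Landweber} is false at $2$. All the sequences are regular on $\KU_{4*}$, but this module does not give a homology theory (Remark \ref{rmk:naive}).

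\subsection*{Strategy and final results}
Put $A=\bigoplus_n\pi_{4n}\MSp$. Let $V$ be the tautological quaternionic line bundle on $\HP^\infty$, let $y=b_1(V)$ be its Borel class, and let $\ad$ be its adjoint bundle, of real rank $3$. We define series in $A[[y]]$ by
\[
\Delta(y)=b_2(\ad\otimes_{\mathbb R}\HH),\qquad
\psi_p(y)=b_1(\Sym^pV)-b_1(\Sym^{p-2}V)\quad(p\text{ odd}).
\]
Let $w_{2,n}\in A$ be the coefficient of $y^{2^{n+1}}$ in $\Delta$, so that $w_{2,0}=16$. For odd $p$, let $w_{p,n}$ be the coefficient of $y^{p^n}$ in $\psi_p$. Let $P\subset A$ be the ideal of classes whose Hurewicz image in $\MU_*\MSp$ is divisible by $2$.

We say that an $A$-module has \emph{finite height at $2$} if it is a module over a graded commutative $A$-algebra in which the elements $w_{2,n}$, $n\ge0$, generate the unit ideal. Nothing is assumed about heights at odd primes.

\begin{thm}\label{thm:main}
Let $M$ be a graded $A$-module of finite height at $2$. The following are equivalent.
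\begin{enumerate}
\item The functor $\MSp_*(-)\otimes_AM$ is a homology theory on spectra.
\item The functor $\MSp_{*,*}(-)\otimes_AM$ is a homology theory on $\SH(\Qbar)$.
\item The following three conditions hold:
\begin{enumerate}
\item for every odd prime $p$, the sequence $p,w_{p,1},w_{p,2},\ldots$ is regular on $M$;
\item the multiplication map $P\otimes_AM\to M$ is injective;
\item the sequence $w_{2,1},w_{2,2},\ldots$ is regular on $M/PM$.
\end{enumerate}
\end{enumerate}
\end{thm}

In (2), the ring $A$ is identified with $\bigoplus_n\MSp_{4n,2n}(\Qbar)$ by Betti realization. The resulting theory is represented by a motivic spectrum, and the tensor product formula holds over every base containing $\Qbar$ (Corollary \ref{cor:represent}). The criterion has small solutions at every height.

\begin{thm}\label{thm:dual}
Let $S$ be a ring with a Landweber exact formal group law such that $2,v_{2,1},\ldots,v_{2,n}$ generate the unit ideal for some $n$. Then
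\[
M=S[\gamma^{\pm1}][\epsilon]/(\epsilon^2),\qquad |\gamma|=4,\quad|\epsilon|=0,
\]
has an $A$-algebra structure satisfying the conditions of Theorem \ref{thm:main}. The resulting topological spectrum has homotopy groups $S[\epsilon]/(\epsilon^2)$, $S/2$, $S/2$, $0$ in degrees $0,1,2,3$ modulo $4$. It is not complex orientable unless $2$ is invertible in $S$.
\end{thm}

This applies to Lubin--Tate rings of all heights and to Landweber exact elliptic formal group laws.

The proofs rest on one observation. A symplectic orientation does not distinguish a line bundle $L$ from its dual, so it gives only an even function $y$ on the formal group. However, $y(x+z)-y(x)$ is a coordinate in $z$ as soon as the point $x$ is generic, and genericity means that $\Delta$ is inverted. In topology this shows that the Adams--Novikov spectral sequence of $\MSp[1/w_{2,n}]$ converges. In algebra it computes the $E_2$-page. There is then a single differential, given by differentiating $y$ along the formal group. This describes $A[1/w_{2,n}]$ well enough to decide flatness.

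We do not treat modules of infinite height at $2$, such as $A$ itself, or base fields that do not contain $\Qbar$. Products on the representing spectra are constructed only up to phantom maps.

\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we collect the facts on comodules and regular sequences that we use. In \S\ref{sec:convergence} we prove the convergence statement. In \S\ref{sec:stack} we study formal groups with an even coordinate, and in \S\ref{sec:ANSS} we compute the spectral sequence. In \S\ref{sec:LEFT} we prove Theorem \ref{thm:main}. In \S\ref{sec:examples} we construct the spectra and prove Theorem \ref{thm:dual}.

\subsection*{Notations and conventions}
We write $R$ for the topological $E_\infty$-ring $\MSp$, and $\mathbb S$ and $\mathbf 1$ for the topological and motivic spheres. Modules are graded, and $M$ is concentrated in degrees divisible by $4$. A sequence is \emph{regular} on a module if each term acts injectively on the quotient by the preceding terms; the quotients may be zero. For a formal group law with coordinate $x$, we write $\bar x=[-1](x)$. The letter $w$ always denotes one of the elements $w_{2,n}$, $n\ge0$, and a subscript $w$ means that it is inverted.

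\section{Preliminaries}\label{sec:prelim}

\subsection{Cooperations}
For a complex line bundle $L$, put $y(L)=b_1(L\otimes_{\mathbb C}\HH)$. The sphere bundle of $\ad$ is the standard map $\pi\colon\CP^\infty\to\HP^\infty$. If $L$ is the tautological line bundle, then $\pi^*V=L\otimes_{\mathbb C}\HH$ and $\pi^*\ad=\mathbb R\oplus L^2$. Hence
\begin{equation}\label{eq:pullbacks}
\pi^*\Delta=y(L^2)^2,\qquad\pi^*\psi_p=y(L^p).
\end{equation}
For every $R$-module $N$ we have $N^*(\HP^\infty)=N_*[[y]]$.

The ring $R_*R$ is polynomial over $R_*$ on generators of degrees $4,8,\ldots$. If $\Gamma$ denotes its part in degrees divisible by $4$, then $(A,\Gamma)$ is a flat Hopf algebroid, and $R_*X$ is a $\Gamma$-comodule for every spectrum $X$. Put
\[
C=\MU_*R=\Laz\otimes_A\Gamma=\Laz[c_1,c_2,\ldots].
\]
The generators $c_i$ are defined by the expansion
\begin{equation}\label{eq:y}
y=x\bar x+c_1(x\bar x)^2+c_2(x\bar x)^3+\cdots
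\end{equation}
in $(\MU\wedge R)^*(\CP^\infty)=C[[x]]$. We regard $C$ as an $A$-algebra through the Hurewicz map. This map lands in the ring $B\subset C$ of $\MU_*\MU$-primitives. It is a map of $\Gamma$-comodules, so $P=\ker(A\to C/2)$ is an invariant ideal. Note that $2\in P$.

\begin{lemma}\label{lem:translate}
Let $N$ be a $\Gamma$-comodule. Then $N_0=\Laz\otimes_AN$ is an $\MU_*\MU$-comodule, and $C\otimes_\Laz N_0\cong C\otimes_AN$ as $C$-modules.
\end{lemma}

\begin{proof}
The forgetful map $R\to\MU$ induces a map of Hopf algebroids, which gives the comodule structure. The coaction identifies the base changes of $N$ along the two units $A\to\Gamma$. Tensor this isomorphism over $\Gamma$ with $C$.
\end{proof}

\subsection{Regular sequences}

\begin{lemma}\label{lem:regular}
Let $Q$ be a $C/p$-module. The sequence $w_{p,1},w_{p,2},\ldots$ is regular on $Q$ if and only if the sequence $v_{p,1},v_{p,2},\ldots$ is.
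\end{lemma}

\begin{proof}
Modulo $(p,v_{p,1},\ldots,v_{p,n-1})$ the $p$-series starts with $v_{p,n}x^{p^n}$, and $y$ starts with $-x^2$. By \eqref{eq:pullbacks}, the element $w_{p,n}$ is congruent modulo this ideal to $\pm v_{p,n}^2$ for odd $p$, and to $v_{2,n}^4$ for $p=2$. So the first $n$ terms of the two sequences generate ideals of $C/p$ with the same radical.

A sequence is regular on $Q$ if and only if, for every $n$, the Koszul cohomology of its first $n$ terms with coefficients in $Q$ vanishes in degrees less than $n$. Over any commutative ring, the lowest nonvanishing degree of Koszul cohomology equals that of \v{C}ech cohomology, and so it depends only on the radical of the ideal.
\end{proof}

We use Landweber's theorem in the following form.

\begin{prop}[\cite{Lan}]\label{prop:Landweber}
Let $N_0$ be an $\MU_*\MU$-comodule and let $i>0$.
\begin{enumerate}
\item If $Q$ is as in Theorem \ref{thm:Landweber}, then $\Tor_i^\Laz(Q,N_0)=0$.
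\item If $2N_0=0$ and $Q$ is an $\Laz/2$-module on which $v_{2,1},v_{2,2},\ldots$ is regular, then $\Tor_i^{\Laz/2}(Q,N_0)=0$.
\end{enumerate}
\end{prop}

Both statements follow from the filtration theorem. Indeed, $N_0$ is a filtered colimit of finitely presented comodules, which can be taken to be killed by $2$ in the second case. Each of these has a finite filtration by shifts of the modules $\Laz$ and $\Laz/(p,v_{p,1},\ldots,v_{p,n-1})$.

We also use the following elementary fact several times.

\begin{lemma}\label{lem:content}
For every $k\ge1$, the ideal of $A$ generated by the coefficients of $\Delta^k$ contains a power of $w$.
\end{lemma}

\begin{proof}
A prime ideal containing all the coefficients of $\Delta^k$ contains those of $\Delta$, because a power series ring over a domain is a domain.
\end{proof}

\section{A generic complex orientation}\label{sec:convergence}

The next lemma is classical; see \cite{GR}. We include the short proof because we need the Euler class.

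\begin{lemma}\label{lem:W}
The real $4$-plane bundle $W=\Hom_\HH(V,V')$ over $\HP^\infty\times\HP^\infty$ has a Thom class in $R$-cohomology with Euler class $y'-y$.
\end{lemma}

\begin{proof}
The projection of the sphere bundle of $W$ is equivalent to the diagonal of $\HP^\infty$. It induces the surjection $R_*[[y,y']]\to R_*[[y]]$, so $\widetilde R^*(\Th W)$ is the ideal $(y'-y)$. The same computation in integral cohomology shows that $y'-y$ maps to a generator of $H^4(\Th W;\Z)$. It is therefore a Thom class.
\end{proof}

On the diagonal we have $W=\mathbb R\oplus\ad$, so $\ad$ is oriented. We write its Euler class as
\[
\phi(y)=\sum_{j\ge1}\phi_jy^j,\qquad\phi_j\in\pi_{4j-3}R,
\]
and we let $\mathfrak n\subset R_*$ be the ideal generated by the $\phi_j$. These classes are closely related to Ray's elements \cite{Ray,GR}. For every $R$-module $N$, the Gysin sequence gives
\begin{equation}\label{eq:Gysin}
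\ker\bigl(\pi^*\colon N_*[[y]]\to N^*(\CP^\infty)\bigr)=\phi\cdot N_*[[y]].
\end{equation}

Let $L,L'$ be the two tautological line bundles on $\CP^\infty\times\CP^\infty$. Take $V=L\otimes_{\mathbb C}\HH$ and $V'=LL'\otimes_{\mathbb C}\HH$. Then $W\cong L'\oplus L^2L'$ as a real bundle, and its Euler class is $y(LL')-y(L)$. Setting $L'=\mathbb C$ gives an orientation of $L^2$. Let $\theta\in R^2(\CP^\infty)$ be the corresponding Euler class.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item The restriction of $y(LL')-y(L)$ to $\CP^\infty\times S^2$ is $\pm\theta\times s$, where $s\in\widetilde R^2(S^2)$ is the generator.
\item The class $\pi^*\Delta$ is a unit multiple of $\theta^4$.
\item We have $\theta\phi_j=0$ in $R^*(\CP^\infty)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a section $\sigma$ of $L'$ over $S^2$ with a single transverse zero, and compute the Euler class of $W$ with the section $(\sigma,0)$. The resulting map to $\Th W$ factors through $\CP^\infty_+\wedge S^2$. There it is the double suspension of the zero section of $L^2$.

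(2) The classes $y(L^2)$ and $\theta^2$ are Euler classes of the same real bundle for two Thom classes, so they differ by a unit. Now use \eqref{eq:pullbacks}.

(3) Let $\Theta\in R^2(\CP^\infty\times\HP^\infty)$ be the image of $y(LL')$ under the Gysin map of the sphere bundle $\mathrm{id}\times\pi$. Exactness of the Gysin sequence gives $\phi(y')\Theta=0$.

Restrict the first factor to the circle bundle $\mathbb{RP}^\infty$ of $L^2$. There $L$ is the complexification of a real line bundle $\lambda$, so
\[
LL'\otimes_{\mathbb C}\HH\cong\lambda\otimes_{\mathbb R}(L'\otimes_{\mathbb C}\HH)
\]
is pulled back from $\mathbb{RP}^\infty\times\HP^\infty$. Hence $\Theta$ vanishes on $\mathbb{RP}^\infty\times\HP^\infty$. The Gysin sequence of $L^2$ then gives $\Theta=\theta u$ with $u\in R^0(\CP^\infty\times\HP^\infty)$.

By (1), $\Theta$ restricts to $\pm\theta$ on $\CP^\infty$. Since $\theta$ is nonzero in integral cohomology, $u$ restricts to $\pm1$ at a point, and so $u$ is a unit. Thus $\theta\phi(y')=0$ in $R^*(\CP^\infty)[[y']]$.
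\end{proof}

\begin{corollary}\label{cor:nilpotent}
The ideal $\mathfrak n_w\subset\pi_*R_w$ is nilpotent.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:theta} and \eqref{eq:Gysin}, we have $\Delta\phi_j\in\phi\cdot R_*[[y]]$ for every $j$. Suppose that $w$ is the coefficient of $y^m$ in $\Delta$. Comparing coefficients gives $w\phi_j\in(\phi_1,\ldots,\phi_m)$. So $\mathfrak n_w$ is generated by $\phi_1,\ldots,\phi_m$. These elements have odd degree, so they map to zero in $\MU_*R$. By the nilpotence theorem \cite{DHS} they are nilpotent.
\end{proof}

\begin{prop}\label{prop:convergence}
Let $I$ be the fibre of $\mathbb S\to\MU$. There is an integer $c$ such that
\[
\pi_*(I^{\wedge(s+c)}\wedge R_w)\longrightarrow\pi_*(I^{\wedge s}\wedge R_w)
\]
is zero for all $s\ge0$. In particular, the Adams--Novikov spectral sequence of $R_w$ converges strongly to $\pi_*R_w$.
\end{prop}

\begin{proof}
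Consider the commutative ring spectrum $T=R^{\CP^\infty_+}[\theta^{-1}]$. By Lemma \ref{lem:theta}(1), the class
\[
\pm\theta^{-1}\bigl(y(LL')-y(L)\bigr)\in\widetilde T^2(\CP^\infty)
\]
is a complex orientation. Therefore the $\MU$-Hurewicz map of every $T$-module is injective.

Let $N$ be an $R_w$-module, and let $a\in N_*$ have zero image in $\MU_*N$. Then $a$ maps to zero in the $T$-module $N^{\CP^\infty_+}[\theta^{-1}]$. By Lemma \ref{lem:theta}(2) and \eqref{eq:Gysin}, we get $\Delta^ka\in\phi\cdot N_*[[y]]$ for some $k$. Every coefficient of $\Delta^k$ thus multiplies $a$ into $\mathfrak nN_*$, and Lemma \ref{lem:content} gives $a\in\mathfrak nN_*$.

Apply this to $N=I^{\wedge s}\wedge R_w$. Each map of the tower is $R_*$-linear, and its image lies in $\mathfrak n$ times its target. It suffices to choose $c$ with $\mathfrak n_w^c=0$.
\end{proof}

\section{Formal groups with an even coordinate}\label{sec:stack}

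\subsection{The stack $\sQ$}
We refer to \cite{Nau} for the correspondence between flat Hopf algebroids and stacks. Let $G$ be a one-dimensional commutative formal group over a ring $S$, with coordinate $x$. Writing the group law in terms of the two elementary symmetric functions shows that $x+\bar x$ is a power series in $x\bar x$. Consequently the subring $S[[x\bar x]]\subset S[[x]]$ does not depend on $x$. The ring $S[[x]]$ is free over it with basis $1,x$.

\begin{defn}
An \emph{even coordinate} on $G$ is a function $y$ which is locally a unit of $S[[x\bar x]]$ times $x\bar x$. We denote by $\sQ$ the stack of pairs $t=(G,y)$, and by $\omega$ the line bundle of invariant differentials on it.
\end{defn}

The leading term of $y$ trivializes $\omega^{\otimes2}$. By \eqref{eq:y}, the Hopf algebroid $(C,C\otimes_\Laz\MU_*\MU)$ presents the $\mu_2$-torsor $\sP\to\sQ$ of square roots of the leading term of $-y$. Thus the Adams--Novikov $E_2$-page of $R$ is
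\begin{equation}\label{eq:E2}
H^*(\sP,\sO)=H^*(\sQ,\sO)\oplus H^*(\sQ,\omega).
\end{equation}
The two summands lie in internal degrees $0$ and $2$ modulo $4$.

Every pair has the automorphism $\iota=[-1]$, so the group $C_2=\langle\iota\rangle$ acts on every quasi-coherent sheaf on $\sQ$. We call a sheaf \emph{even} if this action is trivial. Global sections are $\iota$-invariant. Since $\iota=-1$ on the torsion-free sheaf $\omega$, we have $H^0(\sQ,\omega)=0$ and $B=H^0(\sQ,\sO)$.

In the universal case, Weierstrass preparation shows that $y(x')-y(x)$ is a unit times $(x'-x)(x'-\bar x)$. Also $x-\bar x$ is a unit times $[2](x)$. So, if $e$ is an invariant vector field generating the Lie algebra, then
\begin{equation}\label{eq:different}
e(y)=\text{unit}\cdot(x-\bar x),\qquad\Delta(y)=\text{unit}\cdot(x-\bar x)^4.
\end{equation}
Let $\sQ_w$ be the open substack on which $w$ is invertible. At its field-valued points $\Delta\neq0$. Hence $\iota\ne1$ there, and in characteristic $2$ the group $G$ has finite height.

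\subsection{Even sheaves}
Let $f\colon U=\Spec C'\to\sQ_w$ be the scheme of pairs together with a coordinate on $G$. The map $f$ is affine and faithfully flat.

\begin{prop}\label{prop:even}
The functor $H^0$ is an equivalence from even quasi-coherent sheaves on $\sQ_w$ to $B_w$-modules. In particular, $B_w\to C_w$ is faithfully flat.
\end{prop}

\begin{proof}
Let $\sF$ be even. For a pair $t=(G,y)$ over $S$ with ring of functions $S[[x]]$, put $S_t=S[[x]][\Delta^{-1}]$. By \eqref{eq:different}, the function
\[
z\longmapsto y(x+_Gz)-y(x)
\]
is a coordinate on the base change of $G$ to $S_t$. It does not depend on any choices, and it defines a map $\Spec S_t\to U$ lifting $t$. Pulling back $n\in\sF(U)$ along this map gives an element $n(t)\in\sF(t)\otimes_SS_t$, natural in $t$. These elements generate $\sF(t)\otimes_SS_t$ over $S_t$.

Write the image of $n(t)$ in $\sF(t)[[x]][\Delta^{-1}]$ as $g+xh$, with $g,h\in\sF(t)[[y]][\Delta^{-1}]$. Naturality under $\iota$ gives $(x-\bar x)h=0$, because $\sF$ is even. Hence $h=0$ by \eqref{eq:different}. For the universal pair over $U$, write $g=\Delta^{-k}\sum_im_iy^i$ with $m_i\in\sF(U)$. The two pullbacks of $g$ to $U\times_{\sQ_w}U$ agree. After increasing $k$, the two pullbacks of each $m_i$ agree, so $m_i\in H^0(\sF)$. We have constructed a map
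\[
\Pi\colon\sF(U)\longrightarrow H^0(\sF)[[y]][\Delta^{-1}],
\]
natural in $\sF$, with $\Pi(n)=n$ for $n\in H^0(\sF)$.

Let $\sF\to\sF'$ be a surjection of even sheaves, and lift $n'\in H^0(\sF')$ to $n\in\sF(U)$. Then $\Pi(n)$ maps to $n'$. For some $k$, all the coefficients of $\Delta^kn'$ therefore come from $H^0(\sF)$. By Lemma \ref{lem:content}, so does $n'$. Thus $H^0$ is exact on even sheaves.

Suppose that $H^0(\sF)=0$. Then $\Pi=0$. Since the elements $n(t)$ generate, the map $\sF(U)\to\sF(U)[[x]][\Delta^{-1}]$ is zero, and Lemma \ref{lem:content} gives $\sF=0$.

Finally, $H^0$ commutes with direct sums. So $\sO$ is a compact projective generator of the category of even sheaves, with endomorphism ring $B_w$, and this gives the equivalence. Its inverse $\sO\otimes_{B_w}(-)$ is exact and faithful, and so is pullback along $\Spec C_w\to\sQ_w$. This proves the last assertion.
\end{proof}

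\begin{corollary}\label{cor:gerbe}
\begin{enumerate}
\item If $t,t'\in\sQ_w(S)$ induce the same map $B_w\to S$, then $\operatorname{Isom}(t,t')$ is a $C_2$-torsor over $\Spec S$.
\item For every quasi-coherent sheaf $\sF$ on $\sQ_w$ there are natural isomorphisms
\[
H^s(\sQ_w,\sF)\cong H^0\bigl(\sQ_w,H^s(C_2;\sF)\bigr),
\]
compatible with products.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\sA=f_*\sO_U$. The group $C_2$ acts freely on the scheme of coordinates of $G$, because $\iota\ne1$ at every field-valued point. Hence $\sA^\iota\to\sA$ is a Galois extension. The sheaf $\sA^\iota$ is even and has global sections $C'$, so $\sA^\iota=\sO\otimes_{B_w}C'$. Therefore $U\times_{\sQ_w}U\to U\times_{B_w}U$ is a $C_2$-torsor. This gives (1), since $t$ and $t'$ lift locally to $U$.

The cohomology of $\sF$ is computed by applying $H^0$ to the resolution $\sF\otimes\sA^{\otimes(\bullet+1)}$. Its terms are equivariant modules over a Galois extension, so they are $C_2$-acyclic. The complex of $\iota$-invariants therefore has cohomology sheaves $H^s(C_2;\sF)$. It has the same global sections as the resolution, and $H^0$ is exact on even sheaves. This gives (2).
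\end{proof}

\section{The Adams--Novikov spectral sequence for $\MSp$}\label{sec:ANSS}

Let $E_r^s$ be the part of filtration $s$ of the Adams--Novikov spectral sequence of $R_w$. Put $\bar B=B_w/2$. By \eqref{eq:E2} and Corollary \ref{cor:gerbe},
\begin{equation}\label{eq:E2explicit}
E_2^0=B_w,\qquad E_2^s=\bar B\quad(s>0\text{ even}),\qquad E_2^s=H^0(\sQ_w,\omega/2)\quad(s\text{ odd}).
\end{equation}
For $s>0$ these are invertible $\bar B$-modules, by Proposition \ref{prop:even} and faithfully flat descent. For $s,s'>0$ the product $E_2^s\otimes_{\bar B}E_2^{s'}\to E_2^{s+s'}$ is an isomorphism, since this holds for the cohomology of $C_2$ with trivial and sign coefficients. The group $E_2^s$ lies in stems congruent to $s$ modulo $4$. In particular $E_2=E_3$.

\subsection{The differential}

\begin{constr}\label{constr:derivation}
Let $(G,y)$ be a pair over an $\F_2$-algebra $S$, and let $e$ be an invariant vector field on $G$. Then $e(y)$ is $\iota$-invariant and vanishes at the origin. It lies in $yS[[y]]$, as one checks in the universal case, where $x-\bar x$ is a nonzerodivisor. So $y+\delta\,e(y)$ is an even coordinate over $S[\delta]/(\delta^2)$. We define a derivation $\partial\colon B\to H^0(\sQ,\omega/2)$ by
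\[
b\bigl(G,\,y+\delta\,e(y)\bigr)=b(G,y)+\delta\,\langle\partial b,e\rangle.
\]
\end{constr}

\begin{lemma}\label{lem:d3}
Under \eqref{eq:E2explicit}, the differential $d_3\colon E_3^0\to E_3^3$ is $\partial$.
\end{lemma}

\begin{proof}
We compare with $\KO\wedge R$. Recall that the stack associated with $\KO$ is $BC_2$, carrying the multiplicative formal group, and that its Adams--Novikov spectral sequence is the homotopy fixed point spectral sequence of $\KU$ (see \cite{MM}). Write $\KU_*=\Z[u^{\pm1}]$ and $\gamma=u^2$. The differential is $d_3\gamma=\eta^3$, and $\eta=au$, where $a$ generates the first cohomology of $C_2$ with sign coefficients.

Let $z$ be the standard character of $\widehat{\mathbb G}_m$, and put $Y=2-z-z^{-1}$. The Borel class of $\KO$ complexifies to $\gamma^{-1}Y$. Hence $\KO_*R=\KO_*[c_1,c_2,\ldots]$, the $c_i$ are permanent cycles, and the map from \eqref{eq:E2explicit} to the $E_2$-page of $\KO\wedge R_w$ is evaluation at the pair
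\[
t_K=\Bigl(\widehat{\mathbb G}_m,\ \sum_{i\ge0}c_i(\gamma^{-1}Y)^{i+1}\Bigr),\qquad c_0=1,
\]
over $\Z[\gamma^{\pm1},c_1,c_2,\ldots]$. Modulo $2$, the class $a^3u$ corresponds to $dz/z$. The Leibniz rule now gives
\[
(d_3b)(t_K)=\gamma\,\frac{\partial\,b(t_K)}{\partial\gamma}\cdot\frac{dz}{z}.
\]
For $e=z\,\partial/\partial z$ we have $e(Y)\equiv Y$ modulo $2$, and therefore $e(y)\equiv\gamma\,\partial y/\partial\gamma$. It follows that $d_3b$ and $\partial b$ agree at $t_K$.

The pair $t_K$ carries the universal even coordinate on $\widehat{\mathbb G}_m$. Its reduction modulo $2$ is thus a faithfully flat cover of the locus $v_{2,1}\neq0$ in $\sQ\otimes\F_2$. Since $v_{2,1}$ is a nonzerodivisor in $C/2$, a section of $\omega/2$ on $\sQ_w$ that vanishes at $t_K$ is zero.
\end{proof}

\begin{lemma}\label{lem:nonvanishing}
The image of $\partial$ generates the $\bar B$-module $E_3^3$.
\end{lemma}

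\begin{proof}
Otherwise, by faithful flatness, there is a pair $(G,y)\in\sQ_w(k)$ at which every $\partial b$ vanishes, with $k$ algebraically closed of characteristic $2$. Let $e$ be a nonzero invariant vector field. By Corollary \ref{cor:gerbe}(1), the pairs $(G,y)$ and $(G,y+\delta\,e(y))$ are isomorphic over $k[\delta]/(\delta^2)$. A formal group of finite height has no nontrivial infinitesimal automorphisms, so the isomorphism is defined over $k$. This forces $e(y)=0$, which contradicts \eqref{eq:different} because $\Delta\ne0$.
\end{proof}

\subsection{The coefficient ring}

\begin{thm}\label{thm:structure}
Put $\bar A=A_w/P_w$.
\begin{enumerate}
\item The Hurewicz map identifies $A_w$ with $\{b\in B_w:\partial b=0\}$, and $P_w$ with $2B_w$.
\item Locally on $\Spec\bar A$ there is a homogeneous $f\in B_w$ such that $\partial f$ generates $E_3^3$. For such an $f$, the elements $1,f$ form a basis of $\bar B$ over $\bar A$. In particular, $B_w/A_w$ is an invertible $\bar A$-module.
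\item The maps $\bar A\to C_w/2$ and $A[1/2]\to C[1/2]$ are faithfully flat.
\item For $s=1,2$, the group $\pi_{4*+s}R_w$ is an invertible $\bar A$-module whose base change to $\bar B$ is $E_2^s$. The group $\pi_{4*+3}R_w$ is zero.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z^s\subset E_3^s$ be the kernel of $d_3$. The ring $Z^0$ contains $2B_w$ and all squares, and $d_3$ is $Z^0$-linear. We may therefore localize at homogeneous elements of $Z^0$. By Lemma \ref{lem:nonvanishing}, we may then assume that $d_3f$ generates $E_3^3$ for some homogeneous $f\in B_w$.

Multiplication by $d_3f$ is an isomorphism $E_3^s/2\to E_3^{s+3}$ for every $s\ge0$. If $z'\,d_3f$ is a cycle, then $d_3z'\cdot d_3f=0$. So $z'$ is a cycle, and $z'\,d_3f=d_3(z'f)$. This shows that $E_4^s=0$ for $s\ge3$. Applied to the cycle $d_3z$, it also shows that every $z\in E_3^s$ has the form $z''+z'f$ with $z',z''\in Z^s$. Both $z'$ and $z''$ are unique modulo $2E_3^s$.

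The spectral sequence thus collapses at $E_4$. It converges by Proposition \ref{prop:convergence}. Since $E_2^s$ lies in stems congruent to $s$ modulo $4$, we obtain $\pi_{4*+s}R_w=Z^s$ for $s=0,1,2$, and $\pi_{4*+3}R_w=0$. Because $C$ is torsion-free, $B_w\cap2C_w=2B_w$, and hence $P_w=2B_w$. This proves (1). The decomposition $z=z''+z'f$ proves (2) and (4). Finally, (3) follows from (1), (2) and Proposition \ref{prop:even}; for the second map take $w=16$.
\end{proof}

\section{The exact functor theorem}\label{sec:LEFT}

\subsection{The motivic coefficient ring}
Fix an embedding $\Qbar\subset\mathbb C$. We need two known facts on the Betti realization of $\mathbf 1\in\SH(\Qbar)$.

First, for every prime $p$, the map $\pi_{s,q}(\mathbf 1/p)\to\pi_s(\mathbb S/p)$ is bijective for $s\ge2q$ and injective for $s=2q-1$. Over $\mathbb C$ this holds because, after $p$-completion, realization inverts $\tau$ and the cofibre of $\tau$ has no homotopy for $s>2q$; see \cite{GI,GWX,Pst}. It passes to $\Qbar$ by rigidity \cite{RO}.

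Second, $\pi_{s,q}(\mathbf 1)\otimes\Q\cong H^{-s}(\Qbar,\Q(-q))$, by Morel's theorem (see \cite[\S16]{CD}). For $s=2q$ and $s=2q-1$ this group is zero, except that it is $\Q$ when $s=q=0$.

\begin{lemma}\label{lem:motivic}
Betti realization identifies the parts of bidegrees $(4n,2n)$ of $\MSp_{*,*}$ and $\MSp_{*,*}\MSp$ over $\Qbar$ with $A$ and $\Gamma$. For every $X\in\SH(\Qbar)$, the module $\MSp_{*,*}X$ is naturally a $\Gamma$-comodule.
\end{lemma}

\begin{proof}
Let $K(X)$ be the fibre of the unit of the adjunction defined by Betti realization. The functor $K$ preserves colimits. By the first fact, $\pi_{s,q}K(\mathbf 1)$ is uniquely divisible for $s\ge2q-1$. By the second, it is zero for $s=2q$ and $s=2q-1$.

The same vanishing holds for all spectra built from the spheres $S^{2i,i}$ by extensions and filtered colimits. For such a spectrum, realization is bijective on $\pi_{2q,q}$. The induction over quaternionic Grassmannians in \cite[Proposition 3.1]{RSO} and \cite[\S4]{Gig} builds $\MSp$ in this way, and therefore also $\MSp\wedge\MSp$.

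The last assertion holds because $\MSp_{*,*}\MSp$ is free over $\MSp_{*,*}$ on classes of bidegrees $(4n,2n)$; see \cite{PW1,BH}.
\end{proof}

\subsection{Flatness}

\begin{prop}\label{prop:flat}
For any $A$-module $M$, conditions (1) and (2) of Theorem \ref{thm:main} are equivalent to each of the following:
\begin{enumerate}
\item[(i)] the module $M'=M\otimes_A\Gamma$ is flat over $A$, acting through the other unit;
\item[(ii)] $\Tor_i^A(M,N)=0$ for all $\Gamma$-comodules $N$ and all $i>0$.
\end{enumerate}
\end{prop}

\begin{proof}
For a comodule $N$, the coaction and the flatness of $\Gamma$ give
\[
\Tor_i^A(M,N)\otimes_A\Gamma\cong\Tor_i^A(M',N).
\]
Since $\Gamma$ is faithfully flat, (i) implies (ii). The long exact sequence of a cofibre sequence is a sequence of comodules, so (ii) implies (1) and (2).

Assume (1). On an $R$-module $K$, the functor takes the value $M'\otimes_A\pi_*K$. Let $F_1\to F_0$ be a map of free $A$-modules with generators in degrees divisible by $4$, and let $Z$ be its kernel. Realize it by a map of free $R$-modules, with fibre $K$. Then $\pi_{4*}K$ maps onto $Z$, so the sequence
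\[
M'\otimes_AZ\to M'\otimes_AF_1\to M'\otimes_AF_0
\]
is exact. This says that $\Tor_1^A(M',-)$ vanishes on the cokernel of $F_1\to F_0$. Every graded module is a sum of shifts of such cokernels, so (i) holds. The same argument with motivic $\MSp$-modules shows that (2) implies (i).
\end{proof}

The following lemma is the reason why a single extra condition suffices at $2$.

\begin{lemma}\label{lem:Tor}
Let $M$ be an $A_w$-module such that $P\otimes_AM\to M$ is injective. Then $\Tor_i^{A_w}(M,\bar A)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
The hypothesis is the case $i=1$. Theorem \ref{thm:structure} gives exact sequences
\[
0\to B_w\xrightarrow{\,2\,}A_w\to\bar A\to0,\qquad0\to A_w\to B_w\to B_w/A_w\to0.
\]
For $i\ge1$ they yield
\[
\Tor_{i+1}^{A_w}(M,\bar A)\cong\Tor_i^{A_w}(M,B_w)\hookrightarrow\Tor_i^{A_w}(M,B_w/A_w).
\]
Since $B_w/A_w$ is a projective $\bar A$-module, we conclude by induction.
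\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that (3) is equivalent to the conditions of Proposition \ref{prop:flat}. Both (3) and (ii) assert the vanishing of modules over an algebra in which the $w_{2,n}$ generate the unit ideal, and these modules are compatible with localization. So we may assume that $M$ is an $A_w$-module. Put $Q=M\otimes_AC$.

Suppose that (i) and (ii) hold. Condition (b) is (ii) for $N=A/P$ and $i=1$. By (i), the module $Q=M'\otimes_A\Laz$ is flat over $\Laz$. By Lemma \ref{lem:regular}, the sequence $p,w_{p,1},w_{p,2},\ldots$ is then regular on $Q$ for every $p$. We have
\[
Q/2=(M/PM)\otimes_{\bar A}C_w/2,\qquad Q[1/2]=M[1/2]\otimes_{A[1/2]}C[1/2].
\]
By Theorem \ref{thm:structure}(3), regularity descends to $M/PM$ and to $M[1/2]$. This gives (c). It also gives (a), because inverting $2$ does not change the kernel or the cokernel of multiplication by an odd prime.

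Conversely, suppose that (3) holds. We prove (ii) in four steps.

\emph{Step 1: $2$ is invertible on $N$.} By flat base change and Lemma \ref{lem:translate},
\[
\Tor_i^A(M,N)\otimes_{A[1/2]}C[1/2]\cong\Tor_i^C(Q[1/2],C\otimes_\Laz N_0)\cong\Tor_i^\Laz(Q[1/2],N_0).
\]
The last group is zero by (a), Lemma \ref{lem:regular} and Proposition \ref{prop:Landweber}(1). We conclude by faithful flatness.

\emph{Step 2: $PN=0$.} By (b) and Lemma \ref{lem:Tor}, we have $\Tor_i^A(M,N)\cong\Tor_i^{\bar A}(M/PM,N_w)$. As in Step 1, the faithfully flat base change of this module to $C_w/2$ is $\Tor_i^{\Laz/2}(Q/2,N_0)$. It is zero by (c), Lemma \ref{lem:regular} and Proposition \ref{prop:Landweber}(2).

\emph{Step 3: $N$ is $2$-power torsion.} By passing to extensions and filtered colimits, we may assume that $2N=0$. Since $P_w^2=4B_w\subset2A_w$, we have $(P^2N)_w=0$. Step 2 applies to the comodules $N/PN$ and $PN/P^2N$.

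\emph{Step 4: $N$ is arbitrary.} The kernel and the cokernel of $N\to N[1/2]$ are $2$-power torsion comodules. The claim follows from Steps 1 and 3 and the long exact sequences of $\Tor$.
\end{proof}

\section{Constructing symplectically oriented spectra}\label{sec:examples}

\subsection{Representability}

\begin{corollary}\label{cor:represent}
Let $M$ satisfy the conditions of Theorem \ref{thm:main}. There is a spectrum $E\in\SH(\Qbar)$ with the following property. For every Noetherian finite-dimensional scheme $g\colon Z\to\Spec\Qbar$ there is a natural isomorphism
\[
(g^*E)_{*,*}(X)\cong\MSp_{*,*}(X)\otimes_AM,\qquad X\in\SH(Z).
\]
If $M$ is a commutative $A$-algebra, then modulo phantom maps $E$ is a commutative monoid and receives a monoid map from $\MSp$.
\end{corollary}

\begin{proof}
We argue as in \cite{NSO}. The category $\SH(\Qbar)$ is generated by compact dualizable objects, and its subcategory of compact objects is countable \cite{NS}. So every homology theory on it is represented by a spectrum. Every natural transformation is represented by a map, which is unique up to phantoms. This gives $E$ and its product.

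The functor $g_*$ preserves colimits. Hence the projection formula $E\wedge g_*X\simeq g_*(g^*E\wedge X)$ extends from dualizable spectra to all spectra. Apply it to $E$ and to $\MSp$, and evaluate both theories on $g_*X$.
\end{proof}

\subsection{Examples}
Condition (b) can be checked by comparing $M$ with an algebra over $B$.

\begin{lemma}\label{lem:recognition}
Let $S'$ be a graded $B$-algebra on which $p,w_{p,1},w_{p,2},\ldots$ is regular for every prime $p$, including $2$. Let $M\subset S'$ be a graded $A$-subalgebra containing $2S'$, in which the $w_{2,n}$ generate the unit ideal. Suppose that
\[
(M/2S')\otimes_AB\longrightarrow S'/2
\]
is an isomorphism. Then $M$ satisfies the conditions of Theorem \ref{thm:main}, and $PM=2S'$.
\end{lemma}

\begin{proof}
We may invert $w$. Condition (a) holds because $M[1/2]=S'[1/2]$. By hypothesis $S'=BM+2S'=BM$, so $PM=2BM=2S'$. By Theorem \ref{thm:structure}(2), the map $M/PM\to S'/2$ is faithfully flat, which gives (c).

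The hypothesis also gives $(B_w/A_w)\otimes_AM\cong S'/M$. Compare the exact sequence
\[
M\to B_w\otimes_AM\to(B_w/A_w)\otimes_AM\to0
\]
with $0\to M\to S'\to S'/M\to0$. We find that $B_w\otimes_AM\cong S'$. Under this isomorphism, $P\otimes_AM\to M$ becomes multiplication by $2$ from $S'$ to $M$, which is injective.
\end{proof}

\begin{exmp}
Take $S'=\KU_{4*}=\Z[\gamma^{\pm1}]$, with the pair $(\widehat{\mathbb G}_m,\gamma^{-1}Y)$, and $M=\KO_{4*}=\Z[2\gamma,\gamma^{\pm2}]$. Here $\partial$ is $\gamma\,\partial/\partial\gamma$, so the element $f$ of Theorem \ref{thm:structure}(2) maps to an odd power of $\gamma$ modulo $2$. Thus $1,f$ is a basis of $\F_2[\gamma^{\pm1}]$ over $M/2S'=\F_2[\gamma^{\pm2}]$. Lemma \ref{lem:recognition} applies, and we recover the exactness of $\KO_{4*}$, which is part of the theorem of Conner and Floyd.
\end{exmp}

\begin{rmk}\label{rmk:naive}
Condition (b) cannot be replaced by the injectivity of $2$. Let $M$ be a $B$-module of finite height at $2$, without $2$-torsion, that satisfies (b). After inverting $w$, the map $M\to B_w\otimes_AM$ splits. So $(B_w/A_w)\otimes_AM$ is a summand of $B_w\otimes_AM\cong P\otimes_AM\subset M$. It is killed by $2$, hence zero, and therefore $M=2M$. In particular $\KU_{4*}$ is not exact, although it is torsion-free and satisfies (a) and (c).
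\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $G$ be the formal group over $S$, with coordinate $x$ and normalized invariant vector field $e$. Put $y_0=x\bar x$. By Construction \ref{constr:derivation}, we can choose $h\in y_0S[[y_0]]$ with $h\equiv e(y_0)$ modulo $2$. The pair
\[
\bigl(G,\ \gamma^{-1}(y_0+\delta h)\bigr)\quad\text{over}\quad S'=S[\gamma^{\pm1}][\delta]/(\delta^2)
\]
defines a graded map $B\to S'$. Modulo $2$, the coefficient of $\delta$ in the image of $b$ is $\langle\partial b,e\rangle$.

By the proof of Lemma \ref{lem:regular}, the sequences $p,w_{p,1},w_{p,2},\ldots$ are regular on $S'$, and the $w_{2,n}$ generate the unit ideal of $S'$. By Theorem \ref{thm:structure}(1), the image of $A$ lies in the subring
\[
M=S[\gamma^{\pm1}]\oplus2\delta\,S[\gamma^{\pm1}].
\]
Since $S$ is torsion-free, this is the ring in the statement, with $\epsilon=2\delta$. The $w_{2,n}$ generate its unit ideal, because they do so modulo $\epsilon$.

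Locally, the element $f$ of Theorem \ref{thm:structure}(2) maps to $f_0+\delta f_1$, with $f_1$ invertible modulo $2$. So $1,f$ is a basis of $S'/2$ over $M/2S'=(S/2)[\gamma^{\pm1}]$. By Lemma \ref{lem:recognition}, $M$ satisfies the conditions of Theorem \ref{thm:main}.

Let $E$ represent the topological theory, so that $\pi_*E=R_*\otimes_AM$. By Theorem \ref{thm:structure}(4), we have $\pi_{4*+3}E=0$, and $\pi_{4*+1}E$ and $\pi_{4*+2}E$ are invertible modules over $M/PM$. They become free over $S'/2$, since $\omega$ is trivial there. The inclusion $M/PM\to S'/2$ has the retraction $\delta\mapsto0$, so they are already free. This gives the stated homotopy groups.

Finally, the classes in $\pi_{4*+1}R$ have zero $\MU$-Hurewicz image, and hence so do those in $\pi_{4*+1}E$. The Hurewicz map of a complex oriented theory is injective. So $E$ is not complex orientable when $S/2\neq0$.
\end{proof}

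\begin{thebibliography}{99}

\bibitem{BH} T. Bachmann and M. J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{BN} V. M. Buchstaber and S. P. Novikov, \emph{Formal groups, power systems and Adams operators}, Mat. Sb. 84 (1971).

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.

\bibitem{CDFH} D. Coulette, F. D\'eglise, J. Fasel and J. Hornbostel, \emph{Formal ternary laws and Buchstaber's $2$-groups}, Manuscripta Math. (2024).

\bibitem{DHS} E. S. Devinatz, M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. 128 (1988).

\bibitem{GI} B. Gheorghe and D. C. Isaksen, \emph{The structure of motivic homotopy groups}, Bol. Soc. Mat. Mex. 23 (2017).

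\bibitem{GWX} B. Gheorghe, G. Wang and Z. Xu, \emph{The special fiber of the motivic deformation of the stable homotopy category is algebraic}, Acta Math. 226 (2021).

\bibitem{Gig} P. Gigli, \emph{Generators of the algebraic symplectic bordism ring}, arXiv:2502.01404.

\bibitem{GR} V. Gorbunov and N. Ray, \emph{Orientations of Spin bundles and symplectic cobordism}, Publ. Res. Inst. Math. Sci. 28 (1992).

\bibitem{HH} M. J. Hopkins and M. A. Hovey, \emph{Spin cobordism determines real $K$-theory}, Math. Z. 210 (1992).

\bibitem{Hua} T. Huang, \emph{On $\eta$-periodic formal ternary laws}, arXiv:2607.06795.

\bibitem{Lan} P. S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. 98 (1976).

\bibitem{Li} Y. Li, \emph{An equivariant Landweber exact functor theorem for abelian compact Lie groups}, arXiv:2609.17519.

\bibitem{MM} A. Mathew and L. Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015).

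\bibitem{Mor} J. Morris, \emph{Periodic phenomena in stable motivic homotopy theory}, arXiv:2607.18165.

\bibitem{Nau} N. Naumann, \emph{The stack of formal groups in stable homotopy theory}, Adv. Math. 215 (2007).

\bibitem{NS} N. Naumann and M. Spitzweck, \emph{Brown representability in $\mathbb A^1$-homotopy theory}, J. K-Theory 7 (2011).

\bibitem{NSO} N. Naumann, M. Spitzweck and P. A. {\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. 14 (2009).

\bibitem{PW1} I. Panin and C. Walter, \emph{On the algebraic cobordism spectra MSL and MSp}, arXiv:1011.0651.

\bibitem{PW2} I. Panin and C. Walter, \emph{On the relation of symplectic algebraic cobordism to hermitian $K$-theory}, arXiv:1011.0652.

\bibitem{Pst} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem{Ray} N. Ray, \emph{Indecomposables in $\operatorname{Tors}MSp_*$}, Topology 10 (1971).

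\bibitem{RO} O. R\"ondigs and P. A. {\O}stv{\ae}r, \emph{Rigidity in motivic homotopy theory}, Math. Ann. 341 (2008).

\bibitem{RSO} O. R\"ondigs, M. Spitzweck and P. A. {\O}stv{\ae}r, \emph{Cellularity of hermitian $K$-theory and Witt-theory}, arXiv:1603.05139.

\end{thebibliography}

\end{document}
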